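\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathcal M}}
\def\FF{{\mathcal F}}
\def\fg{{\mathfrak g}}
\def\Id{\operatorname{Id}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Fix{\operatorname{Fix}}
\def\diag{\operatorname{diag}}
\def\CG{\overline{Cart(G)}}
\def\Cg{\overline{Cart(\mathfrak g)}}

\begin{document}
\title{Chabauty Limits in $\SL(n,\QQ_p)$ by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Ciobotaru, Leitner and Valette, of the Chabauty limits of conjugates of the diagonal subgroup $C$ of $\SL(n,\QQ_p)$. The idempotents in the linear span of a limit split it as the product of a torus and a unipotent group, and its action on the Bruhat--Tits building can then be read in coordinates. One clause of the original statement needs a correction: a limit with hyperbolic elements stabilizes a flat up to parallelism, but only the conjugates of $C$ stabilize an individual flat. A single application of Hensel's lemma gives both the homeomorphism between limits of Cartan subalgebras and limits of Cartan subgroups, and the description of the limits of parahoric subgroups.
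\end{abstract}

\maketitle

\section{Introduction}

The closed subgroups of a locally compact group form a compact space in the Chabauty topology. Any family of closed subgroups is therefore compactified by its closure, whose points are the \textbf{Chabauty limits} of the family. We are concerned with $G=\SL(n,\QQ_p)$, $n\geq 2$, and with the way such limits act on the Bruhat--Tits building $X$ of $G$.

Guivarc'h and R\'emy \cite{GR} determine the limits of parahoric subgroups in semisimple groups over non-Archimedean local fields. Limits of Cartan subalgebras and subgroups are studied by Iliev and Manivel \cite{IM} over $\mathbb C$, and by Haettel \cite{Htt} and Leitner \cite{Lei} over $\RR$. Ciobotaru, Leitner and Valette \cite{CLV} treat both families in $G$, and the purpose of this paper is to simplify the proof of their classification. Our references are to their 2017 preprint; we have not consulted the two journal articles \cite{CL21,CLV22} that came out of it.

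Let $C$, $B$ and $U$ be the groups of diagonal, upper triangular and unipotent upper triangular matrices in $G$, and let $\mu_n$ be the group of scalar matrices in $G$. Write $Cart(G)$ for the set of conjugates of $C$ and $\CG$ for its Chabauty closure. Conjugacy always means conjugacy under $G$.

\begin{theorem}[See Proposition \ref{structure} and Theorems \ref{elliptic}, \ref{hyperbolic}, \ref{sharp}]\label{main}
Let $H\in\CG$. Up to conjugacy,
$$H=T\times(\Id+N),$$
where $T$ consists of all matrices of $C$ that are scalar on each of $r$ consecutive diagonal blocks, and $N$ is an $(n-r)$-dimensional algebra of block diagonal, strictly upper triangular matrices. Moreover:
\begin{enumerate}
\item If no element of $H$ is hyperbolic, then $r=1$ and $H\leq\mu_n\cdot U$.
\item If some element of $H$ is hyperbolic, then $r\geq2$ and $H$ stabilizes a flat of dimension $r-1$ up to parallelism. More precisely, there are parallel flats $F_0,F_1,\dots$ of that dimension and open subgroups $H_0\leq H_1\leq\cdots$ with union $H$, such that $H_m$ stabilizes $F_m$ and acts on it cocompactly by translations.
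\item The whole group $H$ stabilizes an individual flat if and only if $H$ is conjugate to $C$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorem 1.1]{CLV}, with one difference: that theorem asserts in case (2) that $H$ itself stabilizes a flat. Read literally, this is false for every $n\geq3$, by part (3) and Example \ref{example}. Part (2) is the corrected statement, and Remark \ref{gap} locates the discrepancy. The other conclusions of the detailed theorems in \cite[Sections 6.2, 6.3]{CLV} are all recovered below.

As in \cite{CLV}, we pass from groups to linear spaces. Let $\fg=\mathfrak{sl}(n,\QQ_p)$, let $Cart(\fg)$ be the set of conjugates of its diagonal subalgebra, and let $\Cg$ be the Chabauty closure of this set. We write $\langle\,\cdot\,\rangle$ for the linear span.

\begin{theorem}[{\cite[Theorem 1.2]{CLV}; see Section \ref{sec:homeo}}]\label{homeo}
The formula $Gr(A)=\langle A,\Id\rangle\cap G$ defines a homeomorphism $Gr:\Cg\to\CG$, with inverse $H\mapsto\langle H\rangle\cap\fg$.
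\end{theorem}

The proof of the classification in \cite{CLV} starts from the building. It finds a flat with the Flat Torus Theorem, obtains a block form from convex hulls at infinity and from Levi decompositions of groups acting on buildings, and then compares diagonal entries by a $p$-adic estimate, separately in the elliptic and hyperbolic cases. The injectivity of $Gr$ is deduced there from the inverse function theorem for $p$-adic analytic groups. None of these steps is needed here. We start instead from the idempotents of the algebra $\langle H\rangle$. They give the blocks, and they show that $H$ contains the whole torus $T$, after which the flats can simply be written down. The proof of Theorem \ref{homeo} reduces to Proposition \ref{key}, which also yields the theorem of Guivarc'h and R\'emy for $G$ in one paragraph (Section \ref{sec:parahoric}, not used elsewhere). We do not revisit the lists for $n\leq4$ or the examples for $n\geq 5$ in \cite{CLV}.

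Several ingredients are borrowed. Rescaling a matrix by an $n$-th root of its determinant is the device by which \cite[Section 6.1]{CLV} proves that $Gr$ is continuous, with credit to Y.~de Cornulier for the root. We observe that it gives injectivity too, and that it works for $\ZZ_p$-modules. That limits of diagonal algebras are closed under multiplication goes back to Gerstenhaber \cite{Ger} (see \cite[Proposition 2.10]{LM}) and is also used in \cite{CLV}. Splitting commuting matrices along generalized eigenspaces is classical, and is suggested for the complex version of this problem in \cite[Section 2.1]{IM}. No result of \cite{CLV} is assumed.

\section{The Chabauty topology}

Let $Z$ be a locally compact, second countable Hausdorff space. The set $\FF(Z)$ of its closed subsets is compact and metrizable in the \textbf{Chabauty topology}, and $F_m\to F$ exactly when
\begin{itemize}
\item[(C1)] each point of $F$ is the limit of points $z_m\in F_m$, defined for large $m$;
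\item[(C2)] whenever points $z_m\in F_m$, chosen along a subsequence, converge, their limit lies in $F$.
\end{itemize}
When $Z$ is a group, the closed subgroups form a closed subset of $\FF(Z)$. For these facts see \cite[Section I.3.1]{CEG}. The criterion shows at once that if a topological group acts continuously on $Z$, then $k_m\to k$ and $F_m\to F$ imply $k_mF_m\to kF$.

\begin{lemma}\label{grass}
A Chabauty limit of $d$-dimensional subspaces of $\QQ_p^s$ is a $d$-dimensional subspace.
\end{lemma}

\begin{proof}
A subspace meets $\ZZ_p^s$ in a direct summand. So the terms of the sequence can be written $k_mW$, with $W=\QQ_p^d\times\{0\}$ and $k_m$ in the compact group $\GL(s,\ZZ_p)$. Along a subsequence $k_m\to k$, and the limit is $kW$.
\end{proof}

Let $\MM$ be the algebra of $n\times n$ matrices over $\QQ_p$.

\begin{proposition}\label{key}\leavevmode
\begin{enumerate}
\item If closed $\ZZ_p$-submodules $R_m$ of $\MM$ converge to $R$, then $R_m\cap G\to R\cap G$.
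\item If $R$ is a linear subspace of $\MM$ containing $\Id$, then $R=\langle R\cap G\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $a_m\to g$ in $\MM$, with $g\in G$. For large $m$ the number $d_m=(\det a_m)^{-1}$ satisfies $|d_m-1|_p<|n|_p^2$. Hensel's lemma then gives $\lambda_m\in\ZZ_p^*$ with $\lambda_m^n=d_m$ and $|\lambda_m-1|_p\leq|d_m-1|_p/|n|_p$. Thus
$$\lambda_ma_m\in G\qquad\text{and}\qquad\lambda_ma_m\to g.$$

(1) Condition (C2) is clear. For (C1), take $g\in R\cap G$ and $a_m\in R_m$ with $a_m\to g$. Then $\lambda_ma_m\in R_m\cap G$ tends to $g$.

(2) Given $a\in R$, take $a_m=\Id+p^ma$, which tends to $\Id$. For large $m$ both $\Id$ and $\lambda_m(\Id+p^ma)$ lie in $R\cap G$, and $a$ is a linear combination of them.
\end{proof}

\section{On the building of $\SL(n,\QQ_p)$}\label{sec:building}

The building $X$ is a complete CAT(0) space on which $G$ acts by isometries. An element is \textbf{elliptic} if it fixes a point, and \textbf{hyperbolic} if it translates some geodesic line nontrivially; these cases exclude each other \cite[II.6.8]{BH}. A \textbf{flat} is a subset isometric to a Euclidean space, and two flats are \textbf{parallel} if their Hausdorff distance is finite. Every point of $X$ has a unique nearest point on a given flat \cite[II.2.4]{BH}.

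The points of $X$ are the homothety classes of ultrametric norms on $\QQ_p^n$ \cite{GI}. The apartment of $C$ is the flat
$$\Sigma=\{x\in\RR^n : x_1+\dots+x_n=0\},$$
where $x$ stands for the norm $w\mapsto\max_i p^{x_i}|w_i|_p$. Put $\Sigma^+=\{x\in\Sigma: x_1\leq\dots\leq x_n\}$ and $K=\SL(n,\ZZ_p)$, and let $v$ be the $p$-adic valuation. We need three standard facts about this model (see \cite[4.4.3 and 10.2]{BT}, and \cite[Section 6]{GR} for an exposition).
\begin{itemize}
\item[(B1)] The matrix $t=\diag(t_1,\dots,t_n)\in C$ translates $\Sigma$ by $v(t):=(v(t_1),\dots,v(t_n))$.
\item[(B2)] The stabilizer of $x\in\Sigma$ is $G_x=\mathcal O_x\cap G$, where
$\mathcal O_x=\{a\in\MM : |a_{ij}|_p\leq p^{x_j-x_i}\text{ for all }i,j\}$.
\item[(B3)] $X=K\cdot\Sigma^+$. In particular, all point stabilizers are compact.
\end{itemize}

\begin{definition}
Let $\pi$ be a partition of $\{1,\dots,n\}$ into $r$ intervals, called \textbf{blocks}. We denote by $M_\pi$ the group of block diagonal matrices in $G$, by $T_\pi\leq M_\pi$ the group of those that are scalar on each block, and by $U_\pi$ the group of block upper triangular matrices with identity diagonal blocks. The points of $\Sigma$ whose coordinates are constant on each block form a flat $E_\pi$ of dimension $r-1$.
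\end{definition}

By (B1), $T_\pi$ translates $\Sigma$ by the vectors of $v(T_\pi)=E_\pi\cap\ZZ^n$, a lattice of rank $r-1$ in $E_\pi$. Also, $M_\pi\cap\mathcal O_x$ involves only the differences $x_j-x_i$ with $i,j$ in the same block, and these are constant on $x+E_\pi$. So by (B2),
\begin{equation}\label{fix}
M_\pi\cap\mathcal O_x=\Fix_{M_\pi}(x+E_\pi)\qquad\text{for every }x\in\Sigma,
\end{equation}
where $\Fix$ denotes the pointwise stabilizer.

\section{Limits of parahoric subgroups}\label{sec:parahoric}

The groups in the next statement are those denoted $D_{I,y}$ in \cite{CLV}.

\begin{theorem}[{See \cite[Theorem 3, Corollary 4]{GR} and \cite[Theorem 5.3]{CLV}}]
Let $(y_m)$ be a sequence in $X$. The stabilizers $G_{y_m}$ have a convergent subsequence, and the limit of any such subsequence is $K$-conjugate to $U_\pi\cdot\Fix_{M_\pi}(x+E_\pi)$ for some $\pi$ and some $x\in\Sigma^+$.
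\end{theorem}

\begin{proof}
It suffices to extract from any sequence a subsequence with a limit of this form. By (B3) write $y_m=k_mx^m$ with $k_m\in K$ and $x^m\in\Sigma^+$. After extraction, $k_m\to k$, and each of the integer sequences $f_{ij}(m)=\lfloor x^m_j-x^m_i\rfloor$ is constant or tends to $\pm\infty$. Put $i$ and $j$ in the same block when $x^m_j-x^m_i$ is bounded. As $x^m\in\Sigma^+$, this defines a partition $\pi$ into intervals, and $f_{ij}$ tends to $+\infty$ above the diagonal blocks and to $-\infty$ below them. Now $\mathcal O_{x^m}$ is the product of the balls $\{|a_{ij}|_p\leq p^{f_{ij}(m)}\}$. It therefore converges to the set $R$ of block upper triangular matrices whose block diagonal part lies in $\mathcal O_x$, where $x$ is any term of the extracted sequence. By Proposition \ref{key}(1), $G_{x^m}\to R\cap G=U_\pi\cdot(M_\pi\cap\mathcal O_x)$. Hence $G_{y_m}\to k(R\cap G)k^{-1}$, and \eqref{fix} finishes the proof.
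\end{proof}

\section{Limits of the diagonal Cartan subgroup and their classification}

\subsection{The homeomorphism between $\Cg$ and $\CG$}\label{sec:homeo}

\begin{proof}[Proof of Theorem \ref{homeo}]
By Lemma \ref{grass}, each $A\in\Cg$ is a subspace of $\fg$ of dimension $n-1$. Since $\MM=\fg\oplus\QQ_p\Id$, the map $A\mapsto A\oplus\QQ_p\Id$ is continuous, by (C1) and (C2). So $Gr:\Cg\to\FF(G)$ is continuous by Proposition \ref{key}(1). It is injective, because $A=\langle Gr(A)\rangle\cap\fg$ by Proposition \ref{key}(2). A continuous injection of a compact space into a Hausdorff space is a homeomorphism onto a closed subset. In that subset $Gr(Cart(\fg))=Cart(G)$ is dense, so the subset is $\CG$.
\end{proof}

\subsection{Decomposition of a Cartan limit}

\begin{proposition}\label{structure}
Let $H\in\CG$. Then $R=\langle H\rangle$ is a commutative algebra of dimension $n$. After conjugating $H$, there is a partition $\pi$ into $r$ blocks such that
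\begin{equation}\label{normal}
H=T_\pi\times(\Id+N)\leq B\cap M_\pi,
\end{equation}
where $N$ is the algebra of strictly upper triangular matrices in $R$, and $\dim N=n-r$.
\end{proposition}

\begin{proof}
By Section \ref{sec:homeo}, $H=R\cap G$, the space $R$ has dimension $n$, and it is the limit of conjugates $R_m$ of the algebra of diagonal matrices. Let $a,b\in R$ be the limits of $a_m,b_m\in R_m$. From $a_mb_m=b_ma_m\in R_m$ we get $ab=ba\in R$. The eigenvalues of $a_m$ lie in $\QQ_p$ and are bounded by the largest absolute value of an entry of $a_m$. They converge along a subsequence, so the characteristic polynomial of $a$ splits over $\QQ_p$.

Write $\Id=e_1+\dots+e_r$, where the $e_i$ are nonzero idempotents of $R$ with $e_ie_j=0$ for $i\neq j$, and $r\leq n$ is as large as possible. Then $\QQ_p^n$ is the direct sum of the $R$-invariant subspaces $V_i=e_i\QQ_p^n$. Every $a\in R$ has a single eigenvalue $\chi_i(a)$ on $V_i$. Indeed, suppose it had two, and let $f$ be the spectral projection of $a$ for one of them. This is a polynomial in $a$, so $e_if$ and $e_i(\Id-f)$ would be nonzero idempotents of $R$ splitting $e_i$, against the choice of $r$.

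Commuting operators with split characteristic polynomials are simultaneously triangularizable. Choose a basis of each $V_i$ in which $R$ is upper triangular, and rescale one vector so that the total change of basis lies in $G$. Now $R$ is upper triangular and block diagonal, with blocks of sizes $\dim V_i$. The diagonal part of $a\in R$ is $\sum_i\chi_i(a)e_i$, which again lies in $R$. Therefore
$$R=\QQ_pe_1\oplus\dots\oplus\QQ_pe_r\oplus N.$$
In particular $\dim N=n-r$, and $H=R\cap G$ contains $T_\pi$ and $\Id+N=H\cap U$. Conversely, the diagonal part $t$ of an element $h\in H$ has determinant $1$, so $t\in T_\pi$ and $t^{-1}h\in\Id+N$. The two subgroups commute and meet trivially.
\end{proof}

\subsection{Elliptic limits}

\begin{theorem}\label{elliptic}
Let $H=Gr(A)\in\CG$ have no hyperbolic element. Then $r=1$, the space $A$ consists of nilpotent matrices, $H=\mu_n\times(\Id+A)$, and a conjugate of $H$ lies in $\mu_n\cdot U$. If $H\leq B$, then $A$ is strictly upper triangular and $H$ itself lies in $\mu_n\cdot U$.
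\end{theorem}

\begin{proof}
The assertions before the last sentence are invariant under conjugation, so for them we may assume \eqref{normal}. The subgroup $T_\pi$ of $H$ translates $\Sigma$ by a lattice of rank $r-1$. As it has no hyperbolic element, $r=1$. Hence $T_\pi=\mu_n$ and $A=R\cap\fg=N$. For the last sentence, $H\leq B$ implies that $A\subset\langle H\rangle$ is upper triangular, and a nilpotent triangular matrix has zero diagonal.
\end{proof}

\subsection{Hyperbolic limits}

In this subsection $H\in\CG$ is in the form \eqref{normal}, with any $r\geq1$. We write its elements as $h=tu$, with $t\in T_\pi$ and $u\in\Id+N$. Let $\rho\in\Sigma$ be the point with $\rho_j-\rho_i=j-i$, and for $m\geq0$ set
$$F_m=m\rho+E_\pi,\qquad W_m=(\Id+N)\cap G_{m\rho},\qquad H_m=T_\pi\times W_m.$$

\begin{theorem}\label{hyperbolic}
The $H_m$ form an increasing sequence of open subgroups with union $H$. Each $h=tu\in H_m$ stabilizes $F_m$ and translates it by $v(t)$, and the action of $H_m$ on $F_m$ is cocompact. Consequently:
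\begin{enumerate}
\item $h$ is elliptic if $v(t)=0$, and hyperbolic otherwise. The elliptic elements form a subgroup $H^0$ with $H/H^0\cong\ZZ^{r-1}$, so $H$ has hyperbolic elements exactly when $r\geq2$.
\item $H$ maps $E_\pi$ to flats parallel to $E_\pi$, and fixes its boundary at infinity pointwise. In particular $H\leq B\cap G_{\sigma_+}\cap G_{\sigma_-}$, where $\sigma_\pm$ are the opposite ideal simplices given by the cones $\pm(E_\pi\cap\Sigma^+)$.
\item If $\dim E_\pi=n-1$, then $H=C$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (B2), $W_m$ consists of the $u\in\Id+N$ with $|u_{ij}|_p\leq p^{m(j-i)}$ for all $i<j$. These subgroups are open in $\Id+N$, increase with $m$, and exhaust $\Id+N$. As $u$ depends continuously on $h$, the first sentence follows. By \eqref{fix}, $W_m$ fixes $F_m$ pointwise. By (B1), $t\in T_\pi$ translates $F_m$ by $v(t)$, and these vectors form a lattice in $E_\pi$. This proves the second sentence.

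Thus every $h\in H$ acts as the translation by $v(t)$ on some flat parallel to $E_\pi$. This gives (2), and also (1), since $h\mapsto v(t)$ is a homomorphism onto $E_\pi\cap\ZZ^n$. In (3) we have $r=n$, so $N=0$ and $T_\pi=C$.
\end{proof}

The flat has to move with $m$, except in the trivial case.

\begin{theorem}\label{sharp}
A group $H\in\CG$ stabilizes a flat of $X$ if and only if it is conjugate to $C$.
\end{theorem}

\begin{proof}
The group $C$ stabilizes $\Sigma$. Conversely, let $H$ be as in \eqref{normal} and let it stabilize a flat $F$. Since $W_m$ fixes $m\rho$, it fixes the point of $F$ nearest to $m\rho$. The fixed sets of the $W_m$ in $F$ are thus a decreasing sequence of nonempty affine subspaces, and such a sequence is eventually constant. So $\Id+N=\bigcup_mW_m$ fixes a point, and is bounded by (B3). The vector space $N$ is then zero, whence $r=n$ and $H=C$.
\end{proof}

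Proposition \ref{structure} and Theorems \ref{elliptic}, \ref{hyperbolic} and \ref{sharp} together prove Theorem \ref{main}.

\section{An explicit hyperbolic limit with no invariant flat}

\begin{example}\label{example}
Let $n\geq3$, and let $\varepsilon$ be the matrix whose only nonzero entry is a $1$ in position $(1,2)$. Conjugating the diagonal algebra by $\Id+p^{-m}\varepsilon$ gives
$$R_m=\{\diag(a,\,a+p^mb,\,d_3,\dots,d_n)+b\varepsilon \;:\; a,b,d_3,\dots,d_n\in\QQ_p\}.$$
These algebras converge to $R=\{\diag(a,a,d_3,\dots,d_n)+b\varepsilon\}$, so $H=R\cap G$ lies in $\CG$ by Proposition \ref{key}(1). It contains the hyperbolic element $\diag(p,p,p^{-2},1,\dots,1)$. It also contains $\Id+\varepsilon$, so it is not conjugate to $C$, and by Theorem \ref{sharp} it stabilizes no flat. For $n=3$ this is the group
$$\left\{\begin{pmatrix}a&b&0\\0&a&0\\0&0&a^{-2}\end{pmatrix} : a\in\QQ_p^*,\ b\in\QQ_p\right\},$$
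which appears in the list of limits in \cite[Section 7.2]{CLV}.
\end{example}

\begin{remark}\label{gap}
The union of the flats parallel to $E_\pi$ is a metric product $E_\pi\times Y$ whose slices $E_\pi\times\{y\}$ are those flats \cite[Section 2.3.3]{KL}. By Theorem \ref{hyperbolic}, a limit $H$ in the form \eqref{normal} permutes the slices, and so acts on each factor \cite[I.5.3]{BH}. The element $h=tu$ acts on the flat factor $E_\pi$ as the translation by $v(t)$, because it does so on some slice $F_m$. An invariant product of this kind, with an action by translations on the flat factor, is what the argument through the Flat Torus Theorem in \cite[Section 6.3]{CLV} provides. To conclude that a slice is invariant one would need a fixed point of $H$ in $Y$. By Theorem \ref{sharp} there is none unless $H=C$.
\end{remark}

\begin{thebibliography}{CLV22}

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

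\bibitem[BT72]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem[CEG87]{CEG} R.~D. Canary, D.~B.~A. Epstein and P.~Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, 1987; reprinted in vol. 328, 2006.

\bibitem[CL21]{CL21} C.~Ciobotaru and A.~Leitner, \emph{Chabauty limits of parahoric subgroups of $\SL(n,\QQ_p)$}, Expo. Math. 39 (2021).

\bibitem[CLV17]{CLV} C.~Ciobotaru, A.~Leitner and A.~Valette, \emph{Chabauty limits of subgroups of $\SL(n,\QQ_p)$}, arXiv:1711.04864 (2017).

\bibitem[CLV22]{CLV22} C.~Ciobotaru, A.~Leitner and A.~Valette, \emph{Chabauty limits of diagonal Cartan subgroups of $\SL(n,\QQ_p)$}, J. Algebra 595 (2022).

\bibitem[Ger61]{Ger} M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. 73 (1961), 324--348.

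\bibitem[GI63]{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. 109 (1963), 137--177.

\bibitem[GR06]{GR} Y.~Guivarc'h and B.~R\'emy, \emph{Group-theoretic compactification of Bruhat--Tits buildings}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006); arXiv:math/0504291.

\bibitem[Hae13]{Htt} T.~Haettel, \emph{Compactification de Chabauty de l'espace des sous-groupes de Cartan de $\SL_n(\RR)$}, Math. Z. 274 (2013); arXiv:1201.4274.

\bibitem[IM05]{IM} A.~Iliev and L.~Manivel, \emph{Varieties of reductions for $\mathfrak{gl}_n$}, in: Projective varieties with unexpected properties, de Gruyter, 2005, 287--316.

\bibitem[KL97]{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.

\bibitem[LM15]{LM} J.~M. Landsberg and M.~Micha{\l}ek, \emph{Abelian tensors}, arXiv:1504.03732 (2015).

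\bibitem[Lei14]{Lei} A.~Leitner, \emph{Limits under conjugacy of the diagonal subgroup in $\SL(n,\RR)$}, arXiv:1412.5523 (2014).

\end{thebibliography}

\end{document}
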